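# Universal growth of entanglement within the double Caldeira-Leggett formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time entanglement of free particles in a common environment without assuming a Gaussian initial state. For two particles in an Ohmic bath at temperature $T>0$, and for every initial state with finite second moments, the distillable entanglement, the distillable key and the relative entropy of entanglement all equal $\frac12\ln(\gamma t/2\pi eT)+\mathcal C_r+o(1)$. Here $\gamma$ is the damping rate and $\mathcal C_r$ is the relative entropy of coherence of the initial relative momentum. For smooth, rapidly decaying states the logarithmic negativity obeys a similar law with the $\ell_1$-norm coherence. For a pure relative state, the entanglement cost exceeds the distillable entanglement by the universal amount $\ln(e/2)$. For $N$ particles in any initial state, one copy yields a GHZ state of dimension of order $\sqrt t$, and this order is optimal. The laws are also derived, with the appropriate growth rates, for non-Markovian sub-Ohmic and super-Ohmic baths and for the Ohmic bath at zero temperature.

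## I. Introduction

Entanglement in open continuous-variable systems is usually studied through the logarithmic negativity of Gaussian states, which follows from the covariance matrix. Operational quantities, such as the rate at which Bell pairs or secret bits can be extracted, are much harder to evaluate for mixed states. For non-Gaussian states the covariance matrix does not determine even the negativity.

The Caldeira-Leggett (CL) formalism describes a particle coupled to a bath of oscillators. Two particles in distinct thermal environments become separable after a finite time, whatever their initial state [1]. A common environment can instead create entanglement [2], because it leaves the relative motion undamped [3]. For trapped particles in Gaussian states, the surviving entanglement is bounded and depends on temperature and squeezing [4,5]. Brownian particles bound by a bath-induced potential have also been studied in Gaussian states [6]. In closed systems, a free mode is known to produce logarithmic growth of the entanglement entropy [7].

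The closest work is that of Mousavi [8], who solved the high-temperature double CL equation for two free particles in a two-mode squeezed state. His plots show that, in a common environment, the negativity first falls and then keeps rising. No growth law was given, and the non-squeezed state was reported to remain separable.

In this work we remove the restrictions to Gaussian states, to the Markovian limit and to two particles. We show that every initial state becomes entangled without bound, including the non-squeezed one. For two particles we evaluate the standard entanglement measures up to an error that vanishes at long times. The constant terms are measures of coherence, in analogy with the finite-dimensional conversion of coherence into entanglement by a controlled gate [9]. We are not aware of earlier results of this kind for quantum Brownian motion.

Section II solves the dynamics for an arbitrary state. Section III derives the laws for distillation, cost, negativity and multipartite entanglement. Section IV applies them to specific baths and states, and Section V concludes.

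## II. The Caldeira-Leggett formalism. Solution for an arbitrary state

Consider $N\ge2$ particles of unit mass on a line. We set $\hbar=k_B=1$ and use natural logarithms. With $X=\frac1N\sum_jx_j$ and $P=\sum_jp_j$, the high-temperature master equation reads

$$
\dot\rho=-\frac i2\sum_j[p_j^2,\rho]-iN\gamma[X,\{P,\rho\}]-2N^2\gamma T[X,[X,\rho]].\tag{1}
$$

For $N=2$ this is the common-environment equation of Ref. [8]. We also treat the microscopic model

$$
H=\frac12\sum_jp_j^2+\frac12\sum_n\Big[\pi_n^2+\omega_n^2\big(y_n-c_nX/\omega_n^2\big)^2\Big],\tag{2}
$$

with the bath initially thermal and uncorrelated with the particles.

In both descriptions the relative coordinates move freely. The center of mass undergoes a Gaussian map

$$
\begin{pmatrix}X\\P\end{pmatrix}\to R_t\begin{pmatrix}X\\P\end{pmatrix}+\xi_t,\qquad \operatorname{Cov}\xi_t=Y_t=\begin{pmatrix}V&C\\C&W\end{pmatrix},
$$

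where $\xi_t$ is centered Gaussian noise, independent of the initial state. We need only the following properties as $t\to\infty$:

- **(A1)** $V\to\infty$, $V/t^2\to0$, $C/\sqrt V\to0$, and $W$ stays between two positive constants.
- **(A2)** The first row of $R_t$ is $o(\sqrt V)$, and the second row tends to zero.

The bath then enters our results through the single quantity

$$
\Delta=N\sqrt V/t\longrightarrow0 .\tag{3}
$$

### A. Noise of the center of mass

We verify (A1) and (A2) in three cases. The diffusion laws are familiar from quantum Brownian motion [10], and we derive the form needed here.

*Master equation.* Put $G=(1-e^{-2N\gamma t})/2N\gamma$. The rows of $R_t$ are $(1,G/N)$ and $(0,\dot G)$, and

$$
V=\frac TN\Big(2\int_0^tG-G^2\Big),\qquad C=TG(1-\dot G),\qquad W=NT(1-\dot G^2).\tag{4}
$$

Both conditions hold, and $\Delta^2\sim T/\gamma t$.

*Microscopic model at $T>0$.* The friction kernel is $\eta(t)=N^{-1}\sum_nc_n^2\omega_n^{-2}\cos\omega_nt$. We take a continuum of modes for which its Laplace transform is

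$$
\hat\eta(z)=\eta_\nu z^{\nu-1}(1+z/\Omega)^{-\nu},\qquad0<\nu<2.
$$

The function $\kappa(\omega)=\operatorname{Re}\hat\eta(i\omega)$ is positive and integrable. The spectral density $N\omega\kappa$ is proportional to $\omega^\nu$ at low frequency, and $\nu=1$ is the Ohmic Drude bath.

Let $G$ solve $\dot G+\eta*G=1$, where $*$ denotes convolution on $[0,t]$. The Heisenberg equations give $R_t$ with rows $(\dot G,G/N)$ and $(N\ddot G,\dot G)$. They also give $V=\langle G,G\rangle/N$, $C=\langle G,\dot G\rangle$ and $W=N\langle\dot G,\dot G\rangle$, where

$$
\langle f,g\rangle=\frac1\pi\int_0^\infty\kappa\,\omega\coth\frac\omega{2T}\,\operatorname{Re}(f_\omega g_\omega^*)\,d\omega,\qquad f_\omega=\int_0^tf(u)e^{i\omega u}du .
$$

Replacing $\omega\coth(\omega/2T)$ by $2T$ turns this form into $T\iint\eta(u-v)f(u)g(v)\,du\,dv$. This yields Eq. (4) again, as differentiation in $t$ shows.

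The remainder of the weight lies between $0$ and $\omega^2/6T$. To bound its contribution we use

$$
i\omega G_\omega=Ge^{i\omega t}-\dot G_\omega,\qquad i\omega\dot G_\omega=\dot Ge^{i\omega t}-1-\ddot G_\omega,
$$

$$
\frac2\pi\int\kappa|\dot G_\omega|^2d\omega=1-\dot G^2,\qquad\frac2\pi\int\kappa|1+\ddot G_\omega|^2d\omega=\eta(0)-\ddot G^2 .
$$

The last two identities again follow by differentiation. The corrections to $V$ and $W$ are therefore nonnegative and of order $1+G^2$ and $1$, respectively. By the Cauchy-Schwarz inequality, the correction to $C$ is $O(1+|G|)$.

Laplace inversion gives $\dot G=\int_0^\infty\mu(\omega)\cos\omega t\,d\omega$, with $\mu=\frac2\pi\operatorname{Re}[i\omega+\hat\eta(i\omega)]^{-1}$. This density behaves as $2\sin(\pi\nu/2)\,\omega^{1-\nu}/\pi\eta_\nu$ near zero and is $O(\omega^{-4})$ at infinity. Hence $\dot G,\ddot G\to0$, $G=O(t^{\nu-1}+\ln t)$, and

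$$
\int_0^tG=\int_0^\infty\mu\,\frac{1-\cos\omega t}{\omega^2}\,d\omega\sim\frac{t^\nu}{\eta_\nu\Gamma(1+\nu)} .
$$

Since $1+G^2=o(t^\nu)$, both conditions hold, and

$$
\Delta^2\sim\frac{2NT}{\eta_\nu\Gamma(1+\nu)}\,t^{\nu-2}.\tag{5}
$$

*Drude bath at $T=0$.* Now $\dot G$ and $\ddot G$ decay exponentially and $G\to1/\eta_1$. Uniformly in $t$, we have $\dot G_\omega=O(1/(1+\omega))$ and $\dot G_\omega-G=O(\min\{\omega,1\})$. It follows that $C$ is bounded, that $W$ has a positive limit, and that

$$
V=\frac{G^2}{\pi N}\int_0^\infty\frac\kappa\omega|e^{i\omega t}-1|^2d\omega+O(1)=\frac{2\ln t}{\pi N\eta_1}+O(1).\tag{6}
$$

Both conditions hold here as well.

### B. The state in a local frame

At time $t$, each particle has the canonical pair

$$
q_j=x_j-tp_j,\qquad k_j=x_j/t,\qquad[q_j,k_l]=i\delta_{jl}.
$$

This is a local change of variables, so it leaves entanglement unchanged. We write $\rho_t$ for the evolved state in this frame. Phase-space displacements are local unitaries, and we denote their mixtures by

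$$
g\star\tau=\int g(z)\,U_z\tau U_z^\dagger\,dz .
$$

The centered normal density with covariance $B$ is $g_B$.

The center-of-mass variables become $Q=X-tP/N$ and $K=\sum_jk_j=NX/t$. Let $\tilde R$ and $\tilde Y$ be the matrices $R_t$ and $Y_t$ with these output variables. The diagonal entries of $\tilde Y$ are $\Sigma^2\sim t^2W/N^2$ and $\Delta^2$, and its off-diagonal entry is $NV/t-C$. With $Z=\operatorname{diag}(\Sigma^2,\Delta^2)$, conditions (A1) and (A2) give

$$
Z^{-1/2}\tilde YZ^{-1/2}\to\mathbb 1,\qquad Z^{-1/2}\tilde R\to0,\qquad\Sigma\Delta\to\infty .\tag{7}
$$

Put $Y'=\tilde Y-\tilde R\tilde R^T/2$. By Eq. (7), we can choose $\epsilon\to0$ so slowly that $Y'\ge(1-\epsilon/2)Z$ and $\epsilon\Sigma\Delta\ge1$ at large times. Let $\chi_B(w)$ be the Gaussian center-of-mass state with covariance $B$ and mean $w$. As in Ref. [1], comparing characteristic functions gives

$$
\rho_t=\int d^2\zeta\;\chi_{Y'}(\tilde R\zeta)\otimes\theta_{t,\zeta}.\tag{8}
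$$

Here $\theta_{t,\zeta}$ is the freely evolved relative operator $\langle\zeta|\rho_0|\zeta\rangle/2\pi$, and $|\zeta\rangle$ is a coherent state of $(X,P)$. In particular, the evolution from time $0$ to any large time is completely positive, also for Eq. (1).

Set $Z_0=(1-\epsilon)Z=\operatorname{diag}(\Sigma_0^2,\Delta_0^2)$. The matrix $Y'-Z_0\ge\epsilon Z/2$ still obeys the uncertainty relation. Therefore

$$
\rho_t=g_{Z_0}\star\tau_t\tag{9}
$$

for some state $\tau_t$, with the noise acting on $(Q,K)$ only.

For $N=2$, let $x=x_1-x_2$ and $p=(p_1-p_2)/2$ at time zero, and let $\rho_{\rm rel}$ be their initial state. Then

$$
q\equiv q_1-q_2=x,\qquad k\equiv\frac{k_1-k_2}2=p+\frac x{2t},\qquad q_1=Q+\frac q2,\qquad k_1=k+\frac K2 .
$$

The relative marginal of both $\rho_t$ and $\tau_t$ is thus $\theta_t=e^{ix^2/4t}\rho_{\rm rel}\,e^{-ix^2/4t}$.

## III. Effect of the common environment on various quantities

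We take $N=2$ until Section III E. Let $S$ be the von Neumann entropy, $h$ the differential entropy and $D$ the relative entropy. With $f(p)=\rho_{\rm rel}(p,p)$, the two coherences of the initial relative momentum are

$$
\mathcal C_r=h(f)-S(\rho_{\rm rel}),\qquad\mathcal C_{\ell_1}=\iint|\rho_{\rm rel}(p,p')|\,dp\,dp' .
$$

### A. Entropy estimates

Throughout Sections III A–C, states have finite second moments. We use the Frank-Lieb inequality for one mode [11], followed by the Gaussian bound on $h$:

$$
S\le h(q)+h(k)-\ln2\pi\le\ln\big(e\sqrt{\operatorname{Var}q\,\operatorname{Var}k}\big).\tag{10}
$$

**Lemma 1.** *Let $U_z$ be the displacements along a linear subspace of phase space. Suppose that $M=\int U_z\tau U_z^\dagger dz$ is bounded and that the density $g$ has finite entropy and second moments. Then*

$$
S(g\star\tau)\ge h(g)-\operatorname{tr}\tau\ln M .
$$

*Proof.* For a centered Gaussian density $g'$ we have $g'\star\tau\le g'(0)M$. Also, $M$ commutes with every $U_z$. Data processing and operator monotonicity of the logarithm give

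$$
D(g\|g')\ge D(g\star\tau\|g'\star\tau)\ge-S(g\star\tau)-\operatorname{tr}\tau\ln M-\ln g'(0).
$$

As $g'$ becomes infinitely broad, $D(g\|g')+\ln g'(0)\to-h(g)$. ∎

We need two cases. If the positions of $n$ modes are displaced, $M$ is $(2\pi)^n$ times their joint momentum density, regarded as a function of the momentum operators. If both quadratures of one mode are displaced, $M=2\pi\mathbb 1\otimes\tau'$, where $\tau'$ is the state of the remaining modes. The second case is also a consequence of the conditional entropy power inequality [12].

**Lemma 2.** *Consider states with relative marginal $\theta_t$ and $\langle K^2\rangle\to0$. Let $f_t$ be the density of $k$ or of $k_1$, possibly convolved with a Gaussian of vanishing width. Then $f_t$ is uniformly bounded and $h(f_t)\to h(f)$.*

*Proof.* The densities converge weakly to $f$ and have bounded second moments. Both $k$ and $k_1$ are conjugate to $q$, so the Cauchy-Schwarz inequality gives $\int|(\sqrt{f_t})'|^2\le\langle q^2\rangle=\langle x^2\rangle$. Convolution preserves this bound. The densities are therefore uniformly bounded and equicontinuous, and they converge locally uniformly.

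For the tails, $f_t|\ln f_t|$ is at most a constant times $f_t^{2/3}$. Hölder's inequality gives $\int_{|k|>r}f_t^{2/3}=O(1/r)$ uniformly in $t$. ∎

By Eq. (7), $\operatorname{Var}Q\sim\Sigma^2$ and $\langle K^2\rangle\sim\operatorname{Var}K\sim\Delta^2$ in $\rho_t$. Subadditivity and Eq. (10) bound $S(\rho_t)$ from above. Lemma 1 applied to Eq. (9) bounds it from below. The two bounds agree:

$$
S(\rho_t)=S(\rho_{\rm rel})+\ln(e\Sigma\Delta)+o(1).\tag{11}
$$

### B. Distillable entanglement and secret key

Let $E_D$ and $K_D$ be the rates per copy at which entanglement and secret key can be distilled by local operations and classical communication (LOCC). The relative entropy of entanglement is $E_R(\rho)=\inf_\sigma D(\rho\|\sigma)$, taken over separable $\sigma$. The hashing inequality [13] and the converse bound for key [14] state that

$$
S(\rho^{(1)})-S(\rho)\le E_D\le K_D\le E_R,\tag{12}
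$$

where $\rho^{(1)}$ is the state of particle 1. Hashing extends to the present states by local truncation, because entropy is continuous at bounded oscillator energy.

**Result 1.** *For every initial state with finite second moments, each of $E_D$, $K_D$ and $E_R$ equals*

$$
\mathcal C_r-\tfrac12\ln(2\pi e\Delta^2)+o(1).\tag{13}
$$

*Lower bound.* By Eq. (9), particle 1 is subject to Gaussian displacements of $q_1$ with variance $\Sigma_0^2$. Lemmas 1 and 2 give

$$
S(\rho_t^{(1)})\ge h(f)+\tfrac12\ln(2\pi e\Sigma^2)-\ln2\pi+o(1).
$$

Subtracting Eq. (11) yields the expression (13).

*Upper bound.* We first erase the coherence by additional noise, and then compare the result with a separable state. The first step uses the non-lockability of $E_R$ [15]. The second parallels the bound for the additive-noise channel [16]. Choose

$$
L=\Delta^{-1/4},\qquad L_1=\Delta^{-1/2},\qquad\ell=\Delta^{1/4}.
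$$

Define $\bar\rho$ and $\sigma$ by applying independent Gaussian displacements of $(Q,K,q,k)$ to $\tau_t$, with variances

$$
\bar\rho:\ (\Sigma_0^2,\Delta_0^2,L^2,\ell^2),\qquad\sigma:\ (\Sigma_0^2,\Delta_1^2,L_1^2,\ell^2).
$$

The width $\Delta_1$ is fixed as follows.

A displacement of $q_1$ alone moves $(Q,q)$ along $(1/2,1)$. A displacement of $k_1$ alone moves $(K,k)$ along $(1,1/2)$. A positive matrix $B$ dominates $a^2vv^T$ exactly when $a^2v^TB^{-1}v\le1$. The noise in $\sigma$ therefore contains independent displacements of $q_1$ and $k_1$ with variances $a^2$ and $b^2$, where

$$
a^{-2}=L_1^{-2}+(2\Sigma_0)^{-2},\qquad b^{-2}=\Delta_1^{-2}+(2\ell)^{-2}.
$$

We choose $\Delta_1$ so that $ab=1$. Since $L_1/\Sigma\to0$ and $\ell L_1\to\infty$, this is possible at large times and gives $\Delta_1\sim1/L_1$.

Noise with $ab=1$ amounts to measuring particle 1 in a family of squeezed coherent states and preparing the state found. It breaks entanglement. The remaining noise is a mixture of local unitaries, so $\sigma$ is separable.

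Data processing bounds $D(\bar\rho\|\sigma)$ by the relative entropy of the two noise densities:

$$
D(\bar\rho\|\sigma)\le\ln\frac{L_1\Delta_1}{L\Delta_0}-1+\frac{L^2}{2L_1^2}+\frac{\Delta_0^2}{2\Delta_1^2}=-\ln(eL\Delta)+o(1).\tag{14}
$$

Subadditivity, Eq. (10) and Lemma 2 give

$$
S(\bar\rho)\le\ln(e\Sigma\Delta)+\tfrac12\ln(2\pi eL^2)+h(f)-\ln2\pi+o(1).\tag{15}
$$

Finally, $\bar\rho$ is an average of states $U_z\rho_tU_z^\dagger$, all with the same entropy and the same $E_R$. Averaging their relative entropies to $\sigma$ gives

$$
E_R(\rho_t)\le S(\bar\rho)-S(\rho_t)+D(\bar\rho\|\sigma).
$$

On inserting Eqs. (11), (14) and (15), both $L$ and $\Sigma$ cancel and the expression (13) remains. The chain (12) completes the proof. ∎

### C. Entanglement cost

The entanglement of formation $E_F$ is the infimum of the average entanglement entropy over pure-state decompositions. Its regularization $E_C=\lim_nE_F(\rho^{\otimes n})/n\le E_F$ is the entanglement cost [17].

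**Result 2.** *Suppose in addition that $\rho_{\rm rel}$ is pure and that $\Delta\ln t\to0$, as holds for all baths of Section II A. Then each of $E_C$ and $E_F$ equals*

$$
\mathcal C_r-\tfrac12\ln(2\pi e\Delta^2)+\ln(e/2)+o(1).\tag{16}
$$

Here $\mathcal C_r=h(f)$, and $\rho_t$ is the product of a center-of-mass state and a pure relative state $\psi_t$.

*Upper bound.* At large times, $Y'\ge Z_0\ge\operatorname{diag}(1/4\Delta_0^2,\Delta_0^2)$. The last matrix is the covariance of a pure Gaussian state $\phi$. By Eq. (8), $\rho_t$ is a mixture of displaced copies of $\phi\otimes\psi_t$. Equation (10) for particle 1 and Lemma 2 then give

$$
E_F\le\tfrac12\ln\frac{2\pi e}{4\Delta^2}+h(f)-\ln2\pi+o(1),
$$

which is the expression (16).

*Lower bound.* Every vector in a decomposition of $\rho_t^{\otimes n}$ has the form $\Phi_J\otimes\psi_t^{\otimes n}$. Here $J$ labels the decomposition and $\Phi_J$ is a state of the $n$ centers of mass. The average entanglement is $S(A_1\cdots A_n|J)$, where $A_i$ denotes particle 1 of copy $i$.

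Apply $e^{-iKq/2}$ to the copies one at a time. This changes $\psi_t(k)$ into $\psi_t(k_1)$. Step $i$ leaves $J$ and the other copies untouched, so it affects only the term $S(A_i|A_{\ne i}J)$ of the chain rule. It changes the labeled state in trace distance by at most $\frac12\sqrt{\langle K^2\rangle\langle q^2\rangle}=O(\Delta)$.

Winter's continuity bound [18] states that if one mode $A$ has mean oscillator energy at most $E\ge1$ in two states at small trace distance $\delta$, their conditional entropies differ by $O(\delta\ln(E/\delta))$. This holds for any conditioning system. Here $E=O(t^2)$, so all the steps together change the entanglement by $n\,O(\Delta\ln t)$.

After these steps, tracing out the particles 2 leaves $F_J\star\psi_t^{\otimes n}$. The displacements act on the positions, and $F_J$ is the joint density of the $Q$ variables in $\Phi_J$. By Lemma 1, this state has entropy at least

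$$
n\,h(|\psi_t|^2)+h(F_J)-n\ln2\pi .
$$

The entropic uncertainty relation [19] says that the joint entropies of the $Q$ and $K$ variables sum to at least $n\ln\pi e$. By concavity, the average entropy of the $K$ variables is at most $\frac n2\ln(2\pi e\operatorname{Var}K)$. Hence, uniformly in $n$,

$$
\frac1nE_F(\rho_t^{\otimes n})\ge h(|\psi_t|^2)+\ln\frac e2-\tfrac12\ln(2\pi e\operatorname{Var}K)-O(\Delta\ln t).
$$

Lemma 2 completes the proof. ∎

### D. Entanglement negativity

The logarithmic negativity is $E_N=\ln\|\rho^{T_2}\|_1$. We assume that the kernel of $\rho_0$ is a Schwartz function. This covers Gaussian states, Fock states and their finite superpositions.

**Result 3.** *For every such initial state,*

$$
E_N=\ln\mathcal C_{\ell_1}-\tfrac12\ln(2\pi\Delta^2)+o(1).\tag{17}
$$

For a Schwartz function $a$ on $\mathbb R^2$ and a positive matrix $B$, let $O_B[a]$ be the operator with kernel

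$$
e^{-\frac12(u-u')^TB(u-u')}\,a\Big(\frac{u+u'}2\Big).
$$

**Lemma 3.** *For $B\ge\mathbb 1$, the norm $\|O_B[a]\|_1$ is bounded by a fixed Schwartz seminorm of $a$. It tends to $\int|a|$ when both eigenvalues of $B$ tend to infinity.*

*Proof.* For $a=e^{-|u|^2/2}$ the kernel is

$$
e^{-|u|^2/4}\,e^{-\frac12(u-u')^T(B-1/4)(u-u')}\,e^{-|u'|^2/4}.
$$

This operator is positive and has trace $2\pi$. Translating or modulating $a$ multiplies $O_B[a]$ by unitaries on both sides. Any Schwartz function is an integral of translated and modulated Gaussians, with coefficients whose $L^1$ norm is bounded by a Schwartz seminorm. This proves the first claim.

Next, let $\varphi\propto e^{-u^TBu}$ be normalized in $L^2$, and let $\varphi_v$ be its translates. Multiplying Gaussians gives

$$
O_B[a*\varphi^2]=\int a(v)|\varphi_v\rangle\langle\varphi_v|\,dv,
$$

where $*$ is now convolution on $\mathbb R^2$. This operator has trace norm at most $\int|a|$. Since $a*\varphi^2\to a$ in the Schwartz topology, the first claim gives $\limsup\|O_B[a]\|_1\le\int|a|$.

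Conversely, $\operatorname{tr}(O_B[a]\,b)=\int ab$ for multiplication by any bounded function $b$. Hence $\|O_B[a]\|_1\ge\int|a|$. ∎

*Proof of Result 3.* First consider a product $\chi_Z\otimes\theta$, with $\chi_Z$ centered. Its kernel in the variables $(K,k)$ is

$$
\frac1{\sqrt{2\pi}\,\Delta}\exp\Big[-\frac{(K+K')^2}{8\Delta^2}-\frac{\Sigma^2(K-K')^2}2\Big]\theta(k,k').
$$

Partial transposition exchanges $k_2$ and $k_2'$. It preserves $K+K'$ and $k+k'$, and it interchanges $K-K'$ with $2(k-k')$. Afterwards substitute $K'\to-K'$, which is right multiplication by a unitary. The outcome is

$$
\|(\chi_Z\otimes\theta)^{T_2}\|_1=\frac{\|O_B[a]\|_1}{\sqrt{2\pi}\,\Delta},\qquad B=\operatorname{diag}\Big(\frac1{4\Delta^2},4\Sigma^2\Big),\tag{18}
$$

with $a(K,k)=\theta(k+K/2,k-K/2)$. Now $\theta_t\to\rho_{\rm rel}$ in the Schwartz topology. Lemma 3 therefore gives

$$
\sqrt{2\pi}\,\Delta\,\|(\chi_Z\otimes\theta_t)^{T_2}\|_1\to\mathcal C_{\ell_1}.
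$$

It remains to compare $\rho_t$ with this product. Write $\chi_Z=g_{Z/2}\star\chi_{Z/2}$ and $\chi_{Y'}(\tilde R\zeta)=g_{t,\zeta}\star\chi_{Z/2}$, where $g_{t,\zeta}$ is normal with mean $\tilde R\zeta$ and covariance $Y'-Z/2$. By Eq. (7), $\|g_{t,\zeta}-g_{Z/2}\|_1\to0$ for each $\zeta$. Displacements preserve the trace norm of the partial transpose, so Eq. (8) gives

$$
\|(\rho_t-\chi_Z\otimes\theta_t)^{T_2}\|_1\le\int d^2\zeta\,\|g_{t,\zeta}-g_{Z/2}\|_1\,\|(\chi_{Z/2}\otimes\theta_{t,\zeta})^{T_2}\|_1 .
$$

The Schwartz seminorms of $\theta_{t,\zeta}$ decrease rapidly in $\zeta$, uniformly for $t\ge1$. By Eq. (18) and Lemma 3, the last factor is at most $1/\Delta$ times a fixed integrable function of $\zeta$. Dominated convergence shows that the integral is $o(1/\Delta)$. ∎

### E. EPR correlations and GHZ states

We return to general $N$. The observables $K$ and $q_j-q_N$, with $j<N$, commute. Each $q_j-q_N$ has the distribution that $x_j-x_N$ had initially. By Eq. (7), $K/\Delta$ converges in distribution to a standard normal variable. These Einstein-Podolsky-Rosen (EPR) correlations can be converted into the Greenberger-Horne-Zeilinger state $|\mathrm{GHZ}_d\rangle=d^{-1/2}\sum_{m=1}^d|m\rangle^{\otimes N}$.

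**Result 4.** *Let $\rho_0$ be any density operator and let $0<\delta<1$. There are constants $0<c_1<c_2$ such that, at all large times:*

1. *For $2\le d\le c_1/\Delta$, LOCC converts one copy of $\rho_t$ into $|\mathrm{GHZ}_d\rangle$ with fidelity at least $1-\delta$.*
2. *For $d\ge c_2/\Delta$, no LOCC protocol on one copy exceeds fidelity $\delta$.*

*Protocol.* We use the modular measurements of Gottesman, Kitaev and Preskill [20]. The same variables have been used to extract qubit entanglement from continuous-variable cluster states [21].

Choose $\alpha,\beta>0$ with $\alpha\beta d=2\pi$, and let $[y]_\alpha$ be the residue of $y$ in $[-\alpha/2,\alpha/2)$. The observables $u_j=[k_j]_\alpha$ and $v_j=[q_j]_\beta$ commute with each other and with

$$
\mathsf Z_j=e^{i\beta(k_j-u_j)},\qquad\mathsf X_j=e^{i\alpha(q_j-v_j)} .
$$

These unitaries obey $\mathsf X_j^d=\mathsf Z_j^d=1$ and $\mathsf X_j\mathsf Z_j=e^{-2\pi i/d}\mathsf Z_j\mathsf X_j$. They define a $d$-level subsystem of particle $j$.

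Each party measures and announces $u_j$ and $v_j$. The outcomes determine integers $m$ and $m_j$ through

$$
\sum_ju_j=[K]_\alpha+m\alpha,\qquad v_j-v_N=[q_j-q_N]_\beta+m_j\beta .
$$

In terms of these integers,

$$
\prod_j\mathsf Z_j=e^{-2\pi im/d}\,e^{i\beta(K-[K]_\alpha)},\qquad\mathsf X_j\mathsf X_N^\dagger=e^{-2\pi im_j/d}\,e^{i\alpha(q_j-q_N-[q_j-q_N]_\beta)} .
$$

The parties remove the known phases by applying powers of $\mathsf X_N$ and of the $\mathsf Z_j$ with $j<N$. The unique joint $+1$ eigenvector of these $N$ operators is $|\mathrm{GHZ}_d\rangle$ in the $\mathsf X$ basis. The fidelity is therefore at least

$$
\Pr\big(|K|<\alpha/2\ \text{ and }\ |q_j-q_N|<\beta/2\ \text{ for all }j<N\big).
$$

Fix $\beta$ so large that the conditions on $q_j-q_N$ fail with total probability below $\delta/2$. If $d\le c_1/\Delta$, then $\alpha\ge2\pi\Delta/\beta c_1$. For small enough $c_1$, the condition on $K$ also fails with probability below $\delta/2$.

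*Converse.* Approximate $\rho_0$ within trace distance $\delta/2$ by a state $\rho'$ supported on finitely many Fock states. Let $\vartheta$ be the vacuum with classical noise of variance $2$ in every $x_j$ and $p_j$. This thermal state is faithful, so $\rho'\le\lambda\vartheta$ for some $\lambda$. Positivity of the evolution gives $\rho'_t\le\lambda\vartheta_t$.

By Eq. (9), $\vartheta_t=g_B\star\tau'$ for a state $\tau'$, with $B=Z_0\oplus B_{\rm rel}$. Here $B_{\rm rel}$ is the transported initial noise, and $B_{\rm rel}\to2\cdot\mathbb 1$ in orthonormal relative coordinates.

Let $B'$ be $B$ with the entry $\Delta_0^2$ raised to $N$. At large times, $B'\ge\mathbb 1$ in the coordinates $(q_j,k_j)$. This noise breaks entanglement on every particle, so $\sigma=g_{B'}\star\tau'$ is fully separable. The pointwise bound $g_B\le(\sqrt N/\Delta_0)\,g_{B'}$ then yields

$$
\rho'_t\le\frac{\lambda\sqrt N}{\Delta_0}\,\sigma .
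$$

LOCC preserves this inequality and separability. A separable state has fidelity at most $1/d$ with $|\mathrm{GHZ}_d\rangle$. The attainable fidelity is thus at most $\delta/2+\lambda\sqrt N/(\Delta_0d)$, which proves the second claim. ∎

## IV. Results and discussions

The table collects the growth laws that follow from Eqs. (3)–(6). For the Drude bath we write $\eta_1=2N\gamma$. The last column applies to every measure in Results 1–3 and to $\ln d$ in Result 4.

| Environment | $\Delta^2$ at long times | Growth of entanglement |
|---|---|---|
| Eq. (1), or Drude bath with $T>0$ | $T/\gamma t$ | $\frac12\ln t$ |
| Exponent $0<\nu<2$, $T>0$ | $2NT\,t^{\nu-2}/[\eta_\nu\Gamma(1+\nu)]$ | $(1-\nu/2)\ln t$ |
| Drude bath with $T=0$ | $\ln t/(\pi\gamma t^2)$ | $\ln t-\frac12\ln\ln t$ |

There is no critical temperature, in contrast to the damped trapped modes of Ref. [4]. At $T>0$, doubling the temperature costs half an ebit and leaves the growth rate unchanged.

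The mechanism is simple. The relative coordinate spreads ballistically, while the bath makes the center of mass spread more slowly. The positions of the particles become sharply anticorrelated on the scale of their own widths, and the relative motion stays coherent.

Consider the squeezed state of Ref. [8], whose relative wave function is proportional to $\exp(-e^{2s}x^2/4)$. Under Eq. (1), Results 1–3 give

$$
E_N=\frac12\ln\frac{\gamma t}T+s+o(1),\qquad E_D=E_N-\ln2+o(1),\qquad E_C=E_N-\ln\frac4e+o(1).
$$

The first expression agrees with the long-time limit of the symplectic invariants in Ref. [8]. The last agrees with the formula for $E_F$ of symmetric Gaussian states [22].

These expressions include $s=0$, so the non-squeezed state does not remain separable. An explicit time follows from the criterion that separable states obey $\operatorname{Var}K\operatorname{Var}q\ge1$ [23]. For $s=0$ we have $\operatorname{Var}q=1$, and Eq. (4) gives

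$$
t^2\operatorname{Var}K\le1+\frac1{16\gamma^2}+\frac{Tt}\gamma .
$$

The state is entangled as soon as $t^2$ exceeds the right-hand side. For the values $\gamma=0.2$ and $T=10$ used in Ref. [8], this holds for every $t\ge50.1$.

For non-Gaussian states, Eqs. (13) and (17) show which part of the preparation matters. The initial center-of-mass state drops out, and so do its correlations with the relative motion. An equal superposition of $n$ copies of a wave packet, with disjoint relative-momentum supports, adds $\ln n$ to both $E_D$ and $E_N$. The corresponding mixture adds nothing.

For a pure relative state, Results 1 and 2 show that the entanglement is irreversible. The gap tends to $\ln(e/2)$, about $0.44$ ebit, independently of the wave function and of the bath.

All these laws presuppose free relative motion, as in Eqs. (1) and (2). They do not cover traps, additional independent reservoirs, or baths that resolve the separation of the particles [6].

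## V. Summary and conclusions

We solved the long-time entanglement problem for free particles in a common CL environment. For two particles with finite second moments, the distillable entanglement, the distillable key and the relative entropy of entanglement coincide up to a vanishing error. Their common value is a bath term plus the relative entropy of momentum coherence. For Schwartz states, the negativity is governed in the same way by the $\ell_1$-norm coherence. For pure relative states, the entanglement cost exceeds the distillable entanglement by $\ln(e/2)$. For any number of particles and any initial state, the optimal single-copy GHZ dimension is of order $t/\sqrt{V(t)}$.

Two constants remain undetermined: that of the entanglement cost for mixed relative states, and that of the GHZ rate for $N\ge3$.
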